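# A short proof of the critical scaling profile for trees and connected subgraphs of the complete graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Slade proved that the generating functions of trees and of connected subgraphs of the complete graph have the same scaling profile in the critical window. Their proof rests on the Bender–Canfield–McKay asymptotic enumeration of connected graphs. We prove the full theorem from Cayley's formula for forests, Stirling's formula and dominated convergence, treating both models at once. The argument also shows that subgraphs with a cycle contribute only $O(1)$ to the susceptibility, which has order $V^{1/4}$.

## 1. Introduction

Let $\mathbb K_V$ be the complete graph on $\{0,\dots,V-1\}$, and write $z=p/(eV)$. Define
$$
G_{V,0}(p)=\sum_{A\ni 0}z^{|A|},\qquad
G_{V,01}(p)=\sum_{A\ni 0,1}z^{|A|},\qquad
\chi_V(p)=G_{V,0}(p)+(V-1)G_{V,01}(p),
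$$
where $|A|$ is the number of edges of $A$. The sums run either over the trees in $\mathbb K_V$ or over all its connected subgraphs. When necessary we distinguish the two models by superscripts $t$ and $a$. Let
$$
I(s)=\frac{e}{\sqrt{2\pi}}\int_0^\infty e^{-x^2/2+sx}\,\frac{dx}{\sqrt x}.
$$

**Theorem** (Liu and Slade [6, Theorems 1.1 and 1.2]). *The following hold for both trees and connected subgraphs as $V\to\infty$.*

*(a) For every $s\in\mathbb R$,*
$$
\chi_V(1+sV^{-1/2})\sim V^{1/4}I(s),\qquad
G_{V,01}(1+sV^{-1/2})\sim V^{-3/4}I(s).
$$

*(b) If $s\ge0$, $p_V\le 1+sV^{-1/2}$ and $p_V\to p\in[0,1]$, then*
$$
G_{V,0}(p_V)\to\sum_{n=1}^\infty\frac{n^{n-1}}{n!}\Big(\frac pe\Big)^{n-1}.
$$

Part (a) is the main theorem of [6]. The series in (b) is the standard power series of $-\frac ep W_0(-\frac pe)$, where $W_0$ is the principal branch of the Lambert function [3]. It equals $e$ at $p=1$.

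### Previous work

The only earlier proof that we know is the one in [6]. It treats trees first, splitting each sum into three ranges. For connected subgraphs it estimates the number $C(n,n+k)$ of connected graphs with $n$ vertices and $n+k$ edges, uniformly in $k$. It starts from the asymptotic formula of Bender, Canfield and McKay [1], and bounds the implicitly defined functions in that formula with attention to numerical constants. It then sums separately over sparse and dense graphs, using an asymptotic formula for $\sum_k x^kk^{-k/2}$ from [4], and finally splits the sum over $n$ again.

### What is new

Our contribution is the proof, which needs no estimate of $C(n,n+k)$ for any individual $k\ge1$. It rests on two observations.

1. A connected graph on $n$ vertices is a spanning tree together with some further edges. Allowing arbitrary further edges multiplies the weight by at most $e^{zn^2/2}$. Choosing the $n$ vertices in $\mathbb K_V$ supplies a factor of about $e^{-n^2/(2V)}$. Since $zV\to1/e<1$, the second factor wins, so this crude bound already gives a dominating function.

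2. A connected graph with a cycle is a connected spanning unicyclic graph together with some further edges. The same crude bound then shows that cycles do not affect the pointwise limit.

The proof also gives an explicit bound on the contribution of cycles that improves the bounds in [6] (Section 4).

The ingredients are classical. The union bound over spanning trees is folklore. The count of unicyclic graphs, which we rederive in (4), goes back to Katz [5] and Rényi [8]. The decomposition by number of vertices, and the appearance of $I(s)$ as the limit of a Riemann sum, are as in [6].

### Facts used

We quote two textbook formulas.

* **Cayley's formula** [2, 7]. For $1\le k\le n$, there are $kn^{n-k-1}$ forests on $[n]=\{1,\dots,n\}$ in which each component contains exactly one of $k$ given vertices. In particular, there are $n^{n-2}$ trees on $[n]$.

* **Stirling's formula.** We have $n!\ge\sqrt{2\pi n}\,(n/e)^n$, and the ratio of the two sides tends to $1$. Equivalently,
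$$
b_n:=\frac{n^n}{n!\,e^{n-1}}\quad\text{satisfies}\quad b_n\le\frac{e}{\sqrt{2\pi n}}\quad\text{and}\quad b_n\sim\frac e{\sqrt{2\pi n}}. \tag{1}
$$

We also use the following consequence of $1-x\le e^{-x}$. For $1\le k\le N$,
$$
P(N,k):=\prod_{j=1}^{k-1}\Big(1-\frac jN\Big)\le e^{-k(k-1)/(2N)}. \tag{2}
$$

## 2. The weight of cycles

Define
$$
R_n(z)=\frac1{n^{n-2}}\sum_H z^{|H|-(n-1)},
$$
where $H$ runs over the trees or over the connected graphs with vertex set $[n]$, according to the model. This is a polynomial with nonnegative coefficients and constant term $1$. For trees, $R_n\equiv1$.

**Lemma.** *For all $n\ge1$ and $z\ge0$,*
$$
R_n(z)\le e^{zn^2/2}\qquad\text{and}\qquad 0\le R_n(z)-1\le zn^{3/2}e^{zn^2/2}.
$$

*Proof.* Only the case of connected graphs needs proof. Fix a graph $F$ on $[n]$. Summing over all graphs $H$ on $[n]$ that contain $F$ gives
$$
\sum_{H\supseteq F}z^{|H|-|F|}=(1+z)^{\binom n2-|F|}\le e^{zn^2/2}. \tag{3}
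$$
Every connected $H$ contains a spanning tree. Summing (3) over the $n^{n-2}$ trees $F$ therefore proves the first bound.

Let $U_n$ be the number of connected graphs on $[n]$ with $n$ edges. Every connected $H$ that is not a tree contains such a graph, namely a spanning tree with one more edge. Summing (3) over these $U_n$ graphs $F$ and multiplying by $z$ gives
$$
n^{n-2}\big(R_n(z)-1\big)\le z\,U_n\,e^{zn^2/2}.
$$

It remains to check that $U_n\le n^{n-1/2}$. A graph counted by $U_n$ consists of a unique cycle, of some length $k\ge3$, and a forest rooted at the $k$ vertices of that cycle. There are $n^kP(n,k)/(2k)$ choices for the cycle and $kn^{n-k-1}$ for the forest. By (2), $P(n,k)\le e^{-(k-1)^2/(2n)}$, so
$$
U_n=\frac{n^{n-1}}2\sum_{k=3}^nP(n,k)
\le\frac{n^{n-1}}2\int_0^\infty e^{-u^2/(2n)}\,du
=\sqrt{\frac\pi8}\;n^{n-1/2}. \tag{4}
$$
Since $\pi<8$, this proves the lemma. ∎

## 3. Proof of the theorem

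By symmetry, $(V-1)G_{V,01}=\sum_{v\ne0}\sum_{A\ni0,v}z^{|A|}$. Hence $\chi_V$ counts each $A\ni0$ once for each of its vertices. Grouping the subgraphs by their number $n$ of vertices, we obtain
$$
\chi_V(p)=\sum_{n\ge1}w_n,\qquad G_{V,0}(p)=\sum_{n\ge1}\frac{w_n}n,
$$
where $w_n=0$ for $n>V$, and for $n\le V$,
$$
w_n=n\binom{V-1}{n-1}n^{n-2}z^{n-1}R_n(z)=b_n\,P(V,n)\,p^{n-1}\,R_n(z). \tag{5}
$$

**A uniform bound.** Fix $\sigma\ge0$, and suppose that $V\ge9\sigma^2$ and $|p|\le1+\sigma V^{-1/2}$. Then $|p|\le 4/3<e/2$, so $|z|\le1/(2V)$. Let $n\le V$ and put $y=n/\sqrt V$. By (1), (2) and the Lemma, the four factors in (5) satisfy
$$
b_n\le\frac e{\sqrt{2\pi n}},\qquad
P(V,n)\le e^{1/2-y^2/2},\qquad
|p|^{n-1}\le e^{\sigma y},\qquad
|R_n(z)|\le R_n(|z|)\le e^{y^2/4}.
$$
We multiply these bounds, using $e^{3/2}/\sqrt{2\pi}<2$ and $\sigma y-y^2/4\le(\sigma+1)^2-y$. With $K=2e^{(\sigma+1)^2}$, the result is
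$$
|w_n|\le K\,n^{-1/2}e^{-n/\sqrt V}\qquad\text{for all }n\ge1. \tag{6}
$$
In both parts of the theorem, (6) applies with $\sigma=|s|$ once $V$ is large.

**Proof of (a).** Let $p=1+sV^{-1/2}$, and define the step function $f_V(x)=V^{1/4}w_{\lceil x\sqrt V\rceil}$ for $x>0$. Each step has width $V^{-1/2}$, so
$$
V^{-1/4}\chi_V(p)=\int_0^\infty f_V(x)\,dx.
$$
By (6), $|f_V(x)|\le Kx^{-1/2}e^{-x}$, which is integrable on $(0,\infty)$.

Now fix $x>0$, put $n=\lceil x\sqrt V\rceil$, and let $V\to\infty$. Then
$$
V^{1/4}b_n\to\frac e{\sqrt{2\pi x}},\qquad
P(V,n)\to e^{-x^2/2},\qquad
p^{n-1}\to e^{sx},\qquad
R_n(z)\to1.
$$
The first limit follows from (1). The second follows from $\log P(V,n)=-n(n-1)/(2V)+O(n^3/V^2)$, and the third from $\log p=sV^{-1/2}+O(1/V)$. The fourth follows from the Lemma, because $zn^2=O(1)$ and $zn^{3/2}=O(V^{-1/4})$.

By (5), therefore,
$$
f_V(x)\to\frac{e}{\sqrt{2\pi x}}\,e^{-x^2/2+sx},
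$$
and dominated convergence gives $V^{-1/4}\chi_V(p)\to I(s)$.

By (6) again, $|G_{V,0}(p)|\le K\sum_n n^{-3/2}=O(1)$. Since $I(s)>0$, it follows that
$$
G_{V,01}(p)=\frac{\chi_V(p)-G_{V,0}(p)}{V-1}\sim V^{-3/4}I(s).
$$

**Proof of (b).** Evaluate (5) at $p_V$. For fixed $n$ we have $P(V,n)\to1$ and $R_n(z)\to R_n(0)=1$. Hence
$$
\frac{w_n}n\to\frac{b_n\,p^{n-1}}n=\frac{n^{n-1}}{n!}\Big(\frac pe\Big)^{n-1}.
$$
By (6), $|w_n|/n\le Kn^{-3/2}$, so dominated convergence allows us to sum these limits over $n$. ∎

## 4. A by-product

In the critical window, [6] shows that $\chi_V^a-\chi_V^t=o(V^{1/4})$ and $G^a_{V,0}-G^t_{V,0}=O(V^{-1/4})$. The estimates above give more.

**Corollary.** *If $\sigma\ge0$, $V\ge9\sigma^2$ and $0\le p\le1+\sigma V^{-1/2}$, then*
$$
0\le\chi^a_V(p)-\chi^t_V(p)\le e^{(\sigma+1)^2},\qquad
0\le G^a_{V,0}(p)-G^t_{V,0}(p)\le e^{(\sigma+1)^2}\,V^{-1/2}.
$$

*Proof.* The difference $w_n^a-w_n^t$ is given by (5) with $R_n^a-1$ in place of $R_n$. In the derivation of (6), use the second bound of the Lemma instead of the first. This inserts a factor $zn^{3/2}\le n^{3/2}/(2V)$, so
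$$
0\le w_n^a-w_n^t\le\frac K{2V}\,n\,e^{-nh},\qquad\text{where } h=V^{-1/2}.
$$
The two claims now follow from
$$
\sum_{n\ge1}ne^{-nh}=\frac1{4\sinh^2(h/2)}\le V
\qquad\text{and}\qquad
\sum_{n\ge1}e^{-nh}=\frac1{e^h-1}\le\sqrt V. \qquad ∎
$$
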